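# The error of Bayes-optimal inverse halftoning for the square-lattice Q-Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

We evaluate rigorously the mean square error $\sigma$ of Bayes-optimal inverse halftoning for images drawn from the Q-Ising model on the square lattice. At every temperature $T_s$ at or above the roughening point, the smallest error over all threshold masks is of order $Q^{-2}\log Q$. The Bayer array with $Q$ entries attains this order, whereas a uniform threshold is worse by a factor at least of order $\sqrt Q/\log Q$. Our upper and lower bounds on the prefactor meet as $T_s\to\infty$. For coupling $J_s$, the prefactor is then $T_s/8\pi J_s$ for images of moderate size and $T_s/16\pi J_s$ in the thermodynamic limit. Both values are attained by counting dots under a randomly arranged array, with no hyper-parameter. Below the roughening point, $\sigma$ is of order $Q^{-2}$ in the thermodynamic limit.

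## 1. Introduction

The dither method turns a grayscale image into binary dots by comparing each pixel with an entry of a threshold mask [1]. Inverse halftoning is the task of estimating the gray levels from the dots. Many images give the same dots, so a prior is needed, and Markov random fields have long served this purpose [2].

Saika, Inoue, Tanaka and Okada [3] took the Q-Ising model as the prior. From Monte Carlo data and the infinite-range model, they concluded that the mean square error is smallest when the assumed temperature equals the true one. For $Q=4$ they also found that a uniform threshold performs better than the Bayer array. Inoue, Saika and Okada [4] later proved the optimality of the matched temperature on finite-dimensional lattices. These works identify the best estimator. To our knowledge, neither the size of its error on the square lattice nor the best mask has been determined analytically.

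Several other lines of work are related. Reconstruction from dithered one-bit samples has been analysed for sensor networks [5], and our counting estimators follow the same idea. A different reconstruction problem for the Gaussian free field has a Kosterlitz–Thouless transition [6]. The Q-Ising prior is an integer-valued interface between two walls [7]. For real-valued heights, the variance of such an interface is known precisely [8], as is the logarithmic variance under sparse pinning [9]. The repulsion of integer heights towards the middle layer is studied in [10]. We claim no novelty for that effect, and we prove the quantitative forms of it that we need.

Here we find the order of the smallest Bayes-optimal error at every temperature, and its leading constant at high temperature. The lower bounds cover all estimators and all masks. They show that, for rough images with many levels, the ranking of masks seen at $Q=4$ is reversed.

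Section 2 defines the model and lists the known inequalities we use. Section 3 states and proves the results. Section 4 is a summary.

## 2. The model

The pixels $i$ form an $L\times L$ square lattice with periodic boundary conditions, where $L\ge4$ is even. We put $N=L^2$. An image $\xi\in\{0,\dots,Q-1\}^N$ has probability

$$
\Pr(\xi)=\frac{w(\xi)}{Z_Q},\qquad
w(\xi)=\exp\Big[-\frac1{2t}\sum_{\rm n.n.}(\xi_i-\xi_j)^2\Big],\qquad
t=\frac{T_s}{2J_s},
\tag{1}
$$

with each neighbouring pair counted once. Every pixel has mean $\mu=(Q-1)/2$. We write $s^2$ for its variance and put $p_*=\max_k\Pr(\xi_i=k)$.

A *mask* is any family of real thresholds $M_i$ chosen independently of the image. The halftone is

$$
\tau_i=\mathbf 1\{\xi_i\ge M_i\}.
$$

The arrays of [3] have side $L_m\ge2$ and contain each of the $K=L_m^2$ values

$$
\frac{k(Q-1)}{K-1},\qquad k=0,\dots,K-1,
$$

exactly once. They are repeated periodically over the image. We call them *full-range arrays*; the Bayer array is one arrangement of these values. Whenever an array is repeated, $L$ is assumed to be a multiple of its side.

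### 2.1 Average case performance measure

Let $\hat z_i$ be an integer nearest to the posterior mean $E[\xi_i\mid\tau]$. This is the rounded posterior mean of [3] under the Bayes-optimal condition. We study

$$
D=Q^2\sigma=\frac1N\sum_iE(\hat z_i-\xi_i)^2 .
$$

For any number $z$,

$$
E[(z-\xi_i)^2\mid\tau]=(z-E[\xi_i\mid\tau])^2+\operatorname{Var}(\xi_i\mid\tau).
$$

Hence $\hat z$ is optimal among integer-valued estimators (compare [4]). Any such estimator therefore gives an upper bound on $D$.

Below, $c$ and $C$ are positive constants that depend only on $t$ and may change from line to line. The symbol $o(1)$ refers to $Q\to\infty$ at fixed $t$, uniformly in the mask and in the allowed values of $L$.

### 2.2 Known properties of the prior

Let $B=B_n(i)=i+\{-n,\dots,n\}^2$, with $n\ge2$. For integer values $\eta$ on the outer boundary $\partial B$, let $P_\eta$ be the law on $\phi\in\mathbb Z^B$ with weight $w$ and no restriction on the levels. This is the discrete Gaussian model. Writing $P_0$ for zero boundary values, define

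$$
v(n)=\operatorname{Var}_{P_0}(\phi_i),\qquad
\kappa=\liminf_{n\to\infty}\frac{v(n)}{\log n},\qquad
g=\frac t{2\pi}=\frac{T_s}{4\pi J_s}.
$$

There is a roughening temperature $T_R\in(0,\infty)$ such that $v$ is bounded for $T_s<T_R$, while $\kappa>0$ for $T_s\ge T_R$ [11, 12]. Moreover [11, 13],

$$
\kappa\le g,\qquad \kappa/g\to1\quad\text{as }t\to\infty .
\tag{2}
$$

We use six further facts.

**(P1) Monotonicity** [14]. The weight $w$, multiplied by any single-pixel factors, satisfies the FKG lattice condition. Increasing functions are therefore positively correlated. The law also increases stochastically with the boundary values, and with any pixel values on which we condition.

**(P2) Gaussian domination** [15]. On the even torus, for any single-pixel measure,

$$
Ee^{\lambda(\xi_i-\xi_j)}\le e^{\lambda^2t\mathcal R_{ij}/2},
$$

where $\mathcal R_{ij}$ is the effective resistance between $i$ and $j$. The standard bound $\mathcal R_{ij}\le\pi^{-1}\log|i-j|+O(1)$ gives

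$$
Ee^{\lambda(\xi_i-\xi_j)}\le e^{\lambda^2\gamma(\ell)/2}
\quad\text{for }|i-j|_\infty\le\ell,\qquad
\gamma(\ell)=2g\log\ell+C .
\tag{3}
$$

In particular $E(\xi_i-\xi_j)^2\le\gamma(\ell)$.

**(P3) Tails in a box** [13]. Let $V=C\log n$ bound $t$ times the Dirichlet Green function of $B$. Then $E_0e^{\lambda\phi_j}\le e^{\lambda^2V/2}$. If $a\le\eta\le b$ with $a,b$ integers, (P1) gives, for $\lambda,u\ge0$,

$$
E_\eta\phi_j\ge a,\qquad
E_\eta e^{\lambda(\phi_j-b)}\le e^{\lambda^2V/2},\qquad
P_\eta(\phi_j\notin[a-u,b+u])\le2e^{-u^2/2V}.
\tag{4}
$$

**(P4) Centring minimizes the covariance** [16, Corollary 3.2]. The covariance of a Gaussian distribution on a coset of a lattice is at least that of the centred distribution on the lattice itself. After a linear change of variables, $P_\eta$ and all its exponential tilts are such coset distributions. Thus $\partial_\lambda^2\log E_\eta e^{\lambda\phi_i}\ge v(n)$ for all $\lambda$, and so

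$$
\operatorname{Var}_{P_\eta}(\phi_i)\ge v(n),\qquad
\log E_\eta e^{\phi_i}\ge E_\eta\phi_i+\tfrac12v(n).
\tag{5}
$$

**(P5) Log-concavity.** The discrete Prékopa–Leindler inequality [17] concerns nonnegative functions on $\mathbb Z^N$. It states that if

$$
f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)\,f_4\big(\lceil\tfrac{x+y}2\rceil\big)\quad\text{for all }x,y,
$$

then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

The hypothesis holds with all four functions equal to $w$. Indeed, on each edge the gradients of the two rounded midpoints have the same sum as those of $x$ and $y$, and differ by at most one. Their sum of squares is therefore no larger.

Inserting indicators of the allowed levels, or of the value of $\xi_i$, gives

$$
Z_{Q-1}Z_{Q+1}\le Z_Q^2,\qquad
\Pr(\xi_i=k-1)\Pr(\xi_i=k+1)\le\Pr(\xi_i=k)^2 .
\tag{6}
$$

Log-concavity of height marginals goes back to [18]. A log-concave law on $\mathbb Z$ is unimodal and satisfies [19, Theorem 1.1]

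$$
p_*\,s\le1 .
\tag{7}
$$

**(P6) Absolute values** [20]. Under $P_0$, increasing functions of $(|\phi_j|)_{j\in B}$ are positively correlated, and $E_0\phi_j^2$ increases with the domain. Hence $E_0\phi_j^2\le\sup_nv(n)$. This bound remains true after conditioning all the $|\phi_j|$ to be at most a given number.

## 3. Results

The first theorem compares the masks used in [3].

**Theorem 1.** *Let $T_s\ge T_R$ and $L\ge\sqrt Q$, with $Q$ large.*

*(a) Every full-range array with $L_m^2=Q$, the Bayer array included, has*

$$
D\le g\log Q+C.
$$

*Averaged over a uniformly random arrangement of this array,*

$$
D\le\frac g2\log Q+C\sqrt{\log Q}.
$$

*(b) Every full-range array, of any side and arrangement, has $D\ge(\kappa/2-o(1))\log Q$. Every mask has $D\ge(\kappa/4-o(1))\log Q$.*

*(c) For fixed $K$, every mask with at most $K$ distinct values has $D\ge c_K\sqrt Q$. If $\log L=o(Q)$, it has $D\ge c_KQ^2$. Here $c_K>0$ depends only on $K$ and $t$.*

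The second theorem concerns the best mask, which depends on the size of the image. Put

$$
\ell=\lceil Q^{1/4}(\log Q)^{1/2}\rceil,\qquad k_0=\lfloor\mu-\ell^2/2\rfloor .
$$

The *narrow array* has side $\ell$ and contains $k_0+1,\dots,k_0+\ell^2$ in uniformly random order.

**Theorem 2.** *Let $T_s\ge T_R$. There are constants $0<a_1<a_2$, depending only on $t$, such that the following holds for large $Q$.*

*(a) If $\sqrt Q\le L\le e^{a_1Q}$, every mask has $D\ge(\kappa/2-o(1))\log Q$.*

*(b) If $L\ge e^{a_2Q}$, the narrow array has, on average over its arrangement,*

$$
D\le\frac g4\log Q+C\sqrt{\log Q}.
$$

*In this range, a full-range array of fixed even side has $D$ of exact order $Q$.*

For $Q$ and $L$ such that the arrays fit, the two theorems give

$$
\begin{aligned}
\frac\kappa2-o(1)&\le\frac{\min_MD}{\log Q}\le\frac g2+o(1)
&&\text{if }\sqrt Q\le L\le e^{a_1Q},\\
\frac\kappa4-o(1)&\le\frac{\min_MD}{\log Q}\le\frac g4+o(1)
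&&\text{if }L\ge e^{a_2Q}.
\end{aligned}
\tag{8}
$$

By (2), the ratio of the upper to the lower constant tends to one at high temperature. In that limit the random full-range array is asymptotically optimal in the first range. In the second range, every full-range array loses a factor of at least two.

**Theorem 3.** *Let $T_s<T_R$. Then $c\le D\le C$ for every $Q\ge3$, every mask and all $L\ge L_0(Q,t)$.*

We prove the upper bounds first and the lower bounds next. We then treat very large images, and finally the smooth phase.

### 3.1 Upper bounds by counting dots

**An arbitrary arrangement.** Let $L_m^2=Q$ and $W=\{0,\dots,L_m-1\}^2$. Each window $i+W$ contains each threshold $0,\dots,Q-1$ once. Take the estimator

$$
z_i=\sum_{j\in i+W}\tau_j-1 .
$$

Replacing each $\tau_j$ by $\mathbf 1\{\xi_i\ge M_j\}$ in this formula gives exactly $\xi_i$. Thus $z_i-\xi_i=U-U'$, where $U$ counts the $j$ with $\xi_i<M_j\le\xi_j$ and $U'$ counts those with $\xi_j<M_j\le\xi_i$.

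Within each of these two classes, the numbers $|2M_j-1-2\xi_i|$ are distinct positive odd integers. Any $U$ such integers sum to at least $U^2$. Therefore

$$
(z_i-\xi_i)^2\le U^2+U'^2\le\sum_{d\in W}\psi(\xi_i,\xi_{i+d},M_{i+d}),
$$

where

$$
\psi(a,b,k)=|2k-1-2a|\;\mathbf 1\{\min(a,b)<k\le\max(a,b)\}.
$$

Note that $\sum_k\psi(a,b,k)=(a-b)^2$. For fixed $d$, the law of $(\xi_i,\xi_{i+d})$ does not depend on $i$, while $M_{i+d}$ takes every level equally often. Averaging over $i$ gives

$$
D\le\frac1Q\sum_{d\in W}E(\xi_0-\xi_d)^2\le\gamma(\sqrt Q)=g\log Q+C .
$$

**A random arrangement.** Consider any side $\ell\ge2$ and any integer $k_0$, and put $K=\ell^2$. Let a tile carry the thresholds $k_0+1,\dots,k_0+K$ in uniformly random order. Let $\tilde\xi_j$ be $\xi_j$ clipped to $[k_0,k_0+K]$. Estimate every pixel of the tile by

$$
z=k_0+\sum_{j\in\text{tile}}\tau_j .
$$

Fix the image. The mean of $z$ over arrangements is $K^{-1}\sum_j\tilde\xi_j$.

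For the variance, put $b_{jk}=\mathbf 1\{\tilde\xi_j\ge k_0+k\}$ for $1\le k\le K$. By Hoeffding's formula [21], the variance of $z$ is $(K-1)^{-1}$ times the squared Euclidean distance from the matrix $(b_{jk})$ to the space of matrices $(\alpha_j+\beta_k)$. Choose $\alpha_j=0$ and $\beta_k=b_{ik}$, for any pixel $i$ of the tile. This bounds the variance by

$$
\frac1{K-1}\sum_{j\ne i}|\tilde\xi_j-\tilde\xi_i| .
$$

The squared bias, averaged over the tile, equals $\frac1{2K^2}\sum_{i,j}(\tilde\xi_i-\tilde\xi_j)^2$. Clipping does not increase differences. Averaging over both the image and the arrangement, we obtain from (3)

$$
\frac1K\sum_{i\in\text{tile}}E(z-\tilde\xi_i)^2\le\tfrac12\gamma(\ell)+\sqrt{\gamma(\ell)} .
\tag{9}
$$

For $\ell=\sqrt Q$ and $k_0=-1$ no clipping occurs. This completes the proof of Theorem 1(a). ∎

### 3.2 Lower bounds for all estimators

In this subsection $T_s\ge T_R$. If no threshold in a box lies near the local gray level, the dots reveal almost nothing about the fluctuations inside the box. We now make this precise.

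Given integers $n$ and $r$, call a level $a$ *quiet for $i$* if the interval $[a-2r,a+2r]$ lies in $[0,Q-1]$ and contains no threshold $M_j$ with $j\in B_n(i)$. Let $q_i$ be the mass that the one-pixel law gives to these levels.

**Lemma 1.** *There are constants $A\ge1$ and $n_0$ with the following property. If $n\ge n_0$, $2n+3\le L$ and $r\ge A\log n$, then every real-valued estimator satisfies*

$$
E(z_i(\tau)-\xi_i)^2\ge(v(n)-1)(q_i-1/n).
$$

*Proof.* Choose $n_0$ so that $v(n)\ge1$ for $n\ge n_0$. Fix a pixel of $\partial B$ and let $a$ be its level. Let $G$ be the event that $a$ is quiet for $i$ and that $|\xi_j-a|\le r$ on all of $\partial B$. By (3), for large $A$,

$$
\Pr(G)\ge q_i-2|\partial B|\,e^{-r^2/2\gamma(2n+2)}\ge q_i-1/n .
$$

Condition on an image outside $B$ for which $G$ holds, and let $\eta$ be its boundary values. Put

$$
F=\{|\phi_j-a|\le2r\text{ for all }j\in B\}.
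$$

The conditional law inside $B$ is $P_\eta$ conditioned on all levels lying in $[0,Q-1]$. That event contains $F$. So each configuration in $F$ has conditional probability at least its $P_\eta$-probability.

On $F$ we have $\tau_j=\mathbf 1\{a\ge M_j\}$ throughout $B$. Hence $z_i(\tau)$ takes a single value $z$ on $F$. Projecting $z$ onto $[a-2r,a+2r]$ can only reduce the error on $F$, so we assume that it lies in this interval.

By (5) and the Cauchy–Schwarz inequality, the conditional error is at least

$$
E_\eta[(\phi_i-z)^2\mathbf 1_F]\ge v(n)-\big(E_\eta(\phi_i-z)^4\big)^{1/2}P_\eta(F^c)^{1/2}.
$$

By (4), $E_\eta(\phi_i-z)^4\le C(r^2+V)^2$ and $P_\eta(F^c)\le2|B|e^{-r^2/2V}$. The subtracted term is therefore at most $CVn\,e^{-r^2/8V}$. This is at most $1$ for large $A$, because $V=C\log n$. Multiplying by $\Pr(G)$ proves the lemma. ∎

If $B_n(i)$ contains at most $m$ distinct thresholds, then

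$$
1-q_i\le(m+1)(4r+1)\,p_* .
\tag{10}
$$

We therefore need to know that no level is too probable.

**Lemma 2.** *There is $a_1>0$ such that, for large $Q$, we have $p_*\le3/Q$ if $L\le e^{a_1Q}$, and $p_*\le C/\sqrt Q$ for every $L$.*

*Proof.* Let $\rho=\max\xi-\min\xi$. By (3) and a union bound,

$$
\Pr(\rho\ge u)\le L^4e^{-u^2/(C\log L)} .
\tag{11}
$$

Given all the differences $\xi_j-\xi_k$, the level $\xi_i$ is uniform on $Q-\rho$ consecutive values. For small $a_1$ and $L\le e^{a_1Q}$, (11) gives $\Pr(\rho\ge Q/2)\le1/Q$. Hence $p_*\le2/Q+1/Q$.

Now let $L>e^{a_1Q}$. By (7) it suffices to prove $s^2\ge cQ$, so we may assume $s^2\le Q$. Chebyshev's inequality then gives $\Pr(|\xi_i-\mu|\le Q/4)\ge1-16/Q$.

Apply Lemma 1 to the mask $M\equiv0$ and the estimator $z_i\equiv\mu$. Take $r=\lfloor Q/10\rfloor$ and $n=\lfloor e^{cQ}\rfloor$, with $c$ small enough for the hypotheses of that lemma. All levels within $Q/4$ of $\mu$ are quiet. Thus $s^2\ge\frac12(v(n)-1)\ge cQ$. ∎

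**Arbitrary masks.** Take $r=\lceil A\log n\rceil$, and $m=(2n+1)^2$ in (10).

For $n=\lfloor Q^{1/4}/\log Q\rfloor$, Lemma 2 gives $1-q_i\le C/\log Q$. Lemma 1 then yields

$$
D\ge(1-o(1))\,v(n)\ge(\kappa/4-o(1))\log Q .
$$

This is the second claim of Theorem 1(b).

If $L\le e^{a_1Q}$, then $p_*\le3/Q$, and the same argument works with $n=\lfloor\sqrt Q/\log Q\rfloor$. This proves Theorem 2(a).

**Full-range arrays.** Take $n=\lfloor\sqrt Q/\log^2Q\rfloor$ and $r=\lceil A\log n\rceil$. By Lemma 1 it suffices to show that $N^{-1}\sum_iq_i\to1$. The levels within $2r$ of $0$ or $Q-1$ have mass $O(rp_*)=o(1)$, so only the thresholds remain to be considered. Let $d=(Q-1)/(K-1)$ be their spacing.

Suppose first that $K\ge Q/\log^2Q$. For any level $a$, the fraction of pixels with $|M_j-a|\le2r$ is at most $(4r/d+1)/K$. The fraction of boxes $B_n(i)$ that contain such a pixel is then at most

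$$
(2n+1)^2\Big(\frac{4r}{Q-1}+\frac1K\Big)=o(1).
$$

Suppose next that $K<Q/\log^2Q$, so that $d>\log^2Q$. The intervals of radius $2r$ around the $K$ threshold values are separated by gaps, each containing at least $d/4$ integers. Fix a mode of the one-pixel law. Set aside the interval containing it, if there is one, and the nearest interval on each side.

For each remaining interval, consider the adjacent gap on the side of the mode. By unimodality, every level in that gap is at least as probable as every level in the interval. These gaps are distinct. The total mass of all the intervals is therefore at most

$$
(4r+1)(4/d+3p_*)=o(1).
$$

This completes the proof of Theorem 1(b).

**Masks with few values.** Fix $K$, and suppose first that $\log L\ge\sqrt Q$. Take $r=\lfloor c\sqrt Q/K\rfloor$ and $n=\lfloor e^{r/A}\rfloor$. For small $c$, (10) and Lemma 2 give $q_i\ge1/2$. Lemma 1 then gives $D\ge c_K\sqrt Q$.

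Suppose instead that $\log L=o(Q)$, which covers the remaining case. By (11), $\rho\le Q/4K$ with probability tending to one. Condition on differences with this property. Then $\min\xi$ is uniform on at least $3Q/4$ values.

For at most $K\rho\le Q/4$ of these values does a threshold lie in $(\min\xi,\max\xi]$. The other values form at most $K+1$ runs, and $\tau$ is constant on each run. Some run has length at least $Q/(2K+2)$, and $\xi_i$ is uniform over that many consecutive levels on it. Hence $D\ge c_KQ^2$. This proves Theorem 1(c). ∎

### 3.3 Analysis of very large images

We show that in a very large image, typical pixels lie within $O(\sqrt Q)$ of $\mu$. The key quantity is the free energy gained from one additional level,

$$
R_Q=\frac1N\log\frac{Z_Q}{Z_{Q-1}} .
$$

It controls the response to a uniform field at every temperature.

**Lemma 3.** *If $|h|\le R_Q/2Q$, then $E\exp[h\sum_j(\xi_j-\mu)]\le e^{|h|N}$.*

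*Proof.* For $0\le y\le1$, give each image the weight

$$
w(\xi)\,e^{h\sum_j(\xi_j-\mu)}\,y^{\#\{j:\ \xi_j=Q-1\}} .
$$

Let $Z(h,y)$ be the partition function, $m(h,y)$ the mean of $\xi_i-\mu$, and $p(h,y)$ the probability that $\xi_i=Q-1$. Define

$$
R(h)=\frac1N\log\frac{Z(h,1)}{Z(h,0)}=\int_0^1p(h,y)\,\frac{dy}y ,
$$

so that $R(0)=R_Q$.

The reflection $\xi\mapsto Q-1-\xi$ gives $Z(h,1)=Z(-h,1)$. The reflection $\xi\mapsto Q-2-\xi$ gives $Z(h,0)=e^{-hN}Z(-h,0)$. We obtain the exact identity

$$
R(h)-R(-h)=h .
\tag{12}
$$

For $y>0$, let $f(k)=E[\sum_j\xi_j\mid\xi_i=k]-E\sum_j\xi_j$, computed in the weighted model. This function is nondecreasing by (P1), and it has mean zero. Hence

$$
\partial_h\log p=f(Q-1)\ge0,\qquad
\partial_hm=E[\xi_if(\xi_i)]\le Q\,\partial_h\log p .
\tag{13}
$$

In particular $R$ is nondecreasing.

By (P1), $m$ is nondecreasing in $y$. The model at $y=0$, shifted up by one level, is the model at $y=1$ conditioned on the increasing event $\{\min\xi\ge1\}$. So $m(h,0)+1\ge m(h,1)$. It follows that

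$$
m(h,y)\ge m(h,1)-1,\qquad m(-h,y)\le m(-h,1)=-m(h,1).
$$

Suppose that $h\ge0$ and $m(h,1)>1$. Then $m(h,y)-m(-h,y)>1$ for every $y$. Integrating (13) from $-h$ to $h$ gives $p(-h,y)\le e^{-1/Q}p(h,y)$. Thus $R(-h)\le e^{-1/Q}R(h)$, and (12) yields

$$
h\ge(1-e^{-1/Q})R(h)>R_Q/2Q .
$$

Consequently $m(h,1)\le1$ for $0\le h\le R_Q/2Q$. Since $\partial_h\log Z(h,1)=Nm(h,1)$, integration and symmetry prove the lemma. ∎

**Lemma 4.** *Let $T_s\ge T_R$. If $Q$ is large and $L\ge e^{CQ}$, then $R_Q\ge e^{-CQ}$.*

*Proof.* Choose $n=\lceil e^{C_1Q}\rceil$ with $C_1$ so large that $v(n)\ge2Q$. Then $V\le CQ$.

We first use a second-moment argument of the kind found in [13]. Let $0\le\eta\le Q-1$. By (4) and (5),

$$
E_\eta e^{\phi_i}\ge e^Q,\qquad E_\eta e^{2\phi_i}\le e^{2Q+2V}.
$$

Since $e^Q/2>e^{Q-1}$, the Paley–Zygmund inequality gives

$$
P_\eta(\phi_i>Q-1)\ge\delta:=\tfrac14e^{-2V}\ge e^{-CQ}.
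$$

Next take $u=\lceil C_2Q\rceil$. For large $C_2$, (4) shows that some pixel of $B$ leaves $[-u,Q-1+u]$ with $P_\eta$-probability at most $\delta/2$. Widening the allowed levels inside $B$ from $[0,Q-1]$ to this interval thus multiplies the partition function of $B$ by at least

$$
\frac{1-\delta/2}{1-\delta}\ge1+\delta/2 ,
$$

uniformly in $\eta$.

The torus contains at least $N/(4n+4)^2$ disjoint, non-adjacent copies of $B$. Widening the range only inside them gives

$$
\frac1N\log\frac{Z_{Q+2u}}{Z_Q}\ge\frac{\log(1+\delta/2)}{(4n+4)^2}\ge e^{-CQ}.
$$

By (6), $R_Q$ is nonincreasing in $Q$. The left side is therefore at most $2uR_Q$. ∎

**Lemma 5.** *Let $T_s\ge T_R$. There is $a_2>\max(1,a_1)$ such that, for large $Q$ and $L\ge e^{a_2Q}$,*

$$
\Pr(|\xi_i-\mu|\ge u)\le Ce^{-cu^2/Q}\qquad(u\ge0).
$$

*Proof.* By Lemma 4 we can choose a square $S$ containing $i$, of side at most $e^{CQ}$, such that $h=1/|S|$ is at most $R_Q/2Q$. Put $X=h\sum_{j\in S}(\xi_j-\mu)$.

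For large $a_2$ the torus contains $k\ge N/2|S|$ disjoint translates of $S$. Apply (P1) to these translates and to the set of leftover pixels. The leftover pixels contribute a factor at least $1$, by Jensen's inequality. With Lemma 3 this gives

$$
(Ee^X)^k\le E\exp\Big[h\sum_j(\xi_j-\mu)\Big]\le e^{hN}.
$$

Hence $Ee^{X}\le e^2$, and by symmetry $Ee^{-X}\le e^2$.

The variable $Y=\xi_i-\mu-X$ is an average of the differences $\xi_i-\xi_j$ over $j\in S$. By (3) and convexity, $Ee^{\lambda Y}\le e^{C\lambda^2Q}$. Therefore

$$
\Pr(|\xi_i-\mu|\ge u)\le2e^{2-u/2}+2e^{-cu^2/Q}.
$$

The left side vanishes for $u>Q$. For $u\le Q$ we have $u\ge u^2/Q$, and the claim follows. ∎

**Proof of Theorem 2(b).** The narrow array has $\ell^2\ge\sqrt Q\log Q$. By Lemma 5, its clipping error satisfies

$$
E(\xi_i-\tilde\xi_i)^2\le CQ^2e^{-c\log^2Q}=o(1).
$$

Also $\frac12\gamma(\ell)=\frac g4\log Q+O(\log\log Q)$. The first claim follows from (9) and the triangle inequality for root mean square errors.

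Now consider a full-range array of fixed even side. Since $K-1$ is odd, every threshold is at distance at least $(Q-1)/(2K-2)\ge Q/2K$ from $\mu$. Take $r=\lfloor Q/10K\rfloor$ and $n=\lfloor e^{r/A}\rfloor$. All levels within $Q/4K$ of $\mu$ are then quiet, so Lemmas 1 and 5 give $D\ge c_KQ$.

Conversely, the constant estimator $\lfloor\mu\rfloor$ gives $D\le s^2+1/4$. This is at most $CQ$ by Lemma 5. ∎

### 3.4 Analysis of the smooth phase

**Proof of Theorem 3.** For the lower bound, condition on all pixels except $i$. Then $\xi_i=k$ has probability proportional to $e^{-2(k-b)^2/t}$, where $b\in[0,Q-1]$ is the mean of the four neighbours. There are three consecutive levels within distance $2$ of $b$, and each has probability at least $c$. Two of them give the same halftone. Hence $D\ge c$.

For the upper bound, put $u_j=\xi_j-\mu$ and $u_j^\pm=\max(\pm u_j,0)$. It suffices to prove $Eu_i^+\le C$. Indeed, symmetry and Markov's inequality then give $p_*\ge c$. By (7), it follows that $D\le s^2+1/4\le C$.

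Given all other pixels, each level has probability at least $\varepsilon=Q^{-1}e^{-2Q^2/t}$. Thus $Z_{Q-1}/Z_Q\le(1-\varepsilon)^N$ and $R_Q\ge\varepsilon$. Lemma 3 therefore applies with $h=\varepsilon/2Q$.

Let $Q$ be odd, so that $\mu$ is an integer. Fix $n\ge h^{-1}\log(1/\varepsilon)$. For large $L$ we can pack non-adjacent copies of $B_n$ so that the set $S$ of leftover pixels has $|S|\le N/n$. Let $E^{\rm top}$ and $E^{\rm mid}$ denote expectations conditioned on $\xi=Q-1$ on $S$ and on $\xi=\mu$ on $S$, respectively.

The first conditioning event has probability at least $\varepsilon^{|S|}$. Jensen's inequality and Lemma 3 give

$$
h\sum_jE^{\rm top}u_j\le\log\Big(\varepsilon^{-|S|}\,Ee^{h\sum_ju_j}\Big)\le2hN .
$$

Using (P1) twice and then (P6), we obtain

$$
\begin{aligned}
NEu_i^+&\le\sum_jE^{\rm top}u_j^+
=\sum_jE^{\rm top}u_j+\sum_jE^{\rm top}u_j^-\\
&\le2N+\sum_jE^{\rm mid}u_j^-
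\le N\Big(2+\sup_n\sqrt{v(n)}\Big).
\end{aligned}
$$

The supremum is finite because $T_s<T_R$.

For even $Q$, (P1) shows that the prior is dominated by its restriction to the levels $1,\dots,Q-1$. That model has an odd number of levels and mean $\mu+1/2$. So the bound on $Eu_i^+$ increases by at most $1/2$. ∎

## 4. Summary

We have evaluated the error at the Bayes-optimal point of [3, 4] on the square lattice and minimized it over threshold masks. In the thermodynamic limit, the minimum of $Q^2\sigma$ is bounded below the roughening temperature, and is of order $\log Q$ at and above it. In the rough phase, the Bayer array with $Q$ entries has the optimal order, while uniform thresholds and arrays of fixed size do not. The upper bounds in (8) come from masks and estimators that use no knowledge of the temperature.

Two questions remain open. At a fixed temperature, the constants in (8) differ by the factor $g/\kappa$, so they are sharp only as $T_s\to\infty$. For the uniform threshold in the thermodynamic limit, we have proved only $c\sqrt Q\le D\le CQ$. We also note that the advantage of the narrow array comes from the concentration of the prior (1) near mid-gray, and we do not claim it for natural images.
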